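\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Tri}{\mathcal{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Decoupling in Hardy quotients]{Vector-valued decoupling in quotients by Hardy spaces}
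\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \mbox{(quasi-)}Banach space $X$ satisfies the decoupling inequality if, for one and hence for every $p\in(0,\infty)$,
\[
\E\Big\|\sum_{k=1}^N d_k\Big\|^p\leq D_p^p\,\E\Big\|\sum_{k=1}^N e_k\Big\|^p
\]
whenever $(d_k)$ is an adapted $X$-valued sequence and $(e_k)$ is its decoupled tangent sequence. We prove that $L^p(\T;Y)/H^p(\T;Y)$ has this property for every $p\in(0,\infty)$ and every complex \textsc{umd} space $Y$. The case $L^1/H^1$ is a martingale counterpart of Bourgain's theorem that this space has cotype $2$. It shows that decoupling does not imply the analytic Radon--Nikod\'ym property.

The result extends neither to matrices nor to several variables. The quotient of the Schatten class $\Sch^p$ by its triangular part satisfies the decoupling inequality if and only if $p>1$. The dual of the polydisc algebra $A(\D^n)$ satisfies it if and only if $n=1$.

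As an application we obtain a Burkholder--Davis--Gundy inequality in $L^1/H^1$, in which the representatives of the integrand may be chosen with knowledge of the whole path.
\end{abstract}

\maketitle

\section{Introduction}

Which spaces outside the \textsc{umd} class satisfy the decoupling inequality for tangent sequences? The question matters because this inequality is what makes stochastic integration possible in such spaces. We answer it here for the classical quotients of $L^p$-spaces by Hardy spaces. Our terminology is that of Cox and Veraar \cite{CV11}.

Let $X$ be a \mbox{(quasi-)}Banach space. Let $(d_k)_{k\geq1}$ be an $X$-valued sequence adapted to a filtration $(\F_k)_{k\geq0}$, with $\F_0$ trivial. We call $(e_k)_{k\geq1}$ a \emph{decoupled tangent sequence} of $(d_k)_{k\geq1}$ if, conditionally on $\F_\infty$, the $e_k$ are independent and $e_k$ has law $\mathcal L(d_k\,|\,\F_{k-1})$. Such a sequence exists on an extension of the probability space, and its law is unique \cite{KW}.

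\begin{defn}\label{def:dec}
The space $X$ \emph{satisfies the decoupling inequality} if for some $p\in(0,\infty)$ there is a constant $D_p$ such that
\begin{equation}\label{eq:dec}
\E\Big\|\sum_{k=1}^N d_k\Big\|^p\leq D_p^p\,\E\Big\|\sum_{k=1}^N e_k\Big\|^p
\end{equation}
for all $N$, all adapted sequences $(d_k)$ in $L^p(\Omega;X)$ and their decoupled tangent sequences $(e_k)$. The least constant is denoted by $D_p(X)$.
\end{defn}

By \cite[Theorem 4.1]{CV11} the choice of $p$ is immaterial. The inequality holds in \textsc{umd} spaces. It passes from $Y$ to $L^q(S;Y)$ and to every space that is finitely representable in $Y$ \cite[Section 4]{CV11}. For Banach spaces it implies finite cotype \cite{Gar90,CV07}. It does not pass to quotients, since every separable Banach space is a quotient of $\ell^1$.

The first quotient one would test is $L^1/H^1$. It has cotype $2$ by a theorem of Bourgain \cite{Bou}, so the necessary condition is met. However, the permanence properties above do not reach it. Applied to \textsc{umd} spaces, with $q\geq1$, they produce only analytic \textsc{umd} spaces. These have the analytic Radon--Nikod\'ym property \cite{Gar88}, which $L^1/H^1$ lacks (see \cite[Chapter 4]{Pis16}).

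We prove the following.
\begin{enumerate}
\item[(A)] For every complex \textsc{umd} space $Y$ and every $p\in(0,\infty)$, the space $L^p(\T;Y)/H^p(\T;Y)$ satisfies the decoupling inequality (Theorem \ref{t:main}).
\item[(B)] The quotient $\Sch^p/\Tri^p$ of the Schatten class by the strictly lower triangular operators satisfies it if and only if $p>1$ (Theorem \ref{t:neg}). In particular, (A) is false for $p=1$ and $Y=\Sch^1$.
\item[(C)] The dual of the polydisc algebra $A(\D^n)$ satisfies it if and only if $n=1$ (Corollary \ref{c:disc} and Theorem \ref{t:neg}).
\end{enumerate}

\subsection*{Decoupling and Bourgain's theorem}
Bourgain showed that a Rademacher sum in $L^1/H^1$ can be lifted to a Rademacher sum in $L^1$ of comparable norm. Simpler proofs and extensions to $p<1$ can be found in \cite{Kis,Pis92}. One would like to lift the decoupled sum in this way and then use \eqref{eq:dec} in $L^1$. The obstacle is that the lift of the $k$th term depends on all later terms, so the lifted sequence is not adapted.

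We work instead with a functional $K$ which measures the cost of truncating a sequence at a given height by an outer function. The main point is that the truncation can be done causally at a bounded extra cost (Lemma \ref{l:causal}). A causal truncation of a sequence then controls the sum of a tangent sequence (Lemma \ref{l:mart}).

Truncation by outer functions is the basic tool of \cite{Bou,Kis}. The absorption argument of Lemma \ref{l:absorb} is a version of Maurey's extrapolation trick, which was applied to the disc algebra in \cite{Pis92}. In the scalar case Lemmas \ref{l:synth} and \ref{l:offline} are essentially a reformulation of the results just quoted. We prove them in the form in which they are needed.

\subsection*{Spaces without decoupling}
Garling \cite{Gar90} showed that $c_0$ fails the decoupling inequality. He also constructed a lattice of finite cotype that fails the related randomized \textsc{umd} inequality. The counterexamples in (B) and (C) are classical spaces, and for $p=1$ the failure occurs already for Paley--Walsh martingales.

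Gao, Huang, Xu and Zhu \cite{GHXZ} recently proved that noncommutative Hardy quotients such as $\Sch^1/\Tri^1$ and $L^1(\T;\Sch^1)/H^1(\T;\Sch^1)$ have cotype $2$. By (A) and (B), the commutative and noncommutative quotients share this property of independent sums but behave differently for adapted sums.

For $p=1$, both (B) and (C) come from one construction on a tree. In (B) it is combined with the unboundedness of the triangular projection \cite{KP}, which is also the reason why $\Sch^1$ is not an analytic \textsc{umd} space \cite{HP}. For $p<1$ we adapt the idea behind Kalton's proof \cite{Kal} that quadratic forms cannot be decoupled in $\Sch^p$.

\subsection*{Decoupling and stochastic integrals}
The theory of \cite{NVW} was extended in \cite{CV11} to give a sufficient condition for stochastic integrability in every Banach space satisfying \eqref{eq:dec}. In Section \ref{s:bdg} we apply it to $L^1/H^1$. An adapted process in this space is stochastically integrable as soon as almost every path has some representative with an integrable square function. The representative may anticipate the Brownian motion.

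\section{Outer functions and random sequences}\label{s:pre}

In this section and the next, $Y$ is a complex \textsc{umd} space and $0<p\leq1$. The notation $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $p$ and $Y$. By $(\eps_k)$ we denote a Rademacher sequence independent of all other random variables.

The circle $\T$ carries normalized Lebesgue measure. For $r\in(0,\infty)$ we write $L^r(Y)=L^r(\T;Y)$, with \mbox{(quasi-)}norm $\|\cdot\|_r$. We let $H^r(Y)$ be the closure in $L^r(Y)$ of the analytic polynomials, and we put
\[
Q^r(Y)=L^r(Y)/H^r(Y).
\]
The quasi-norm in $Q^p(Y)$ of an element, or of the class of a function, is written $\|\cdot\|_Q$. Its $p$th power is subadditive.

We use three standard consequences of the \textsc{umd} property; see \cite[Chapters 4 and 5]{HNVW}, and \cite{McC} for the third.
\begin{enumerate}
\item[(U1)] The projection $P$ onto the negative frequencies is bounded on $L^2(Y)$. Its kernel is $H^2(Y)$, and we denote its norm by $\kappa$.
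\item[(U2)] For every $Y$-valued martingale difference sequence $(D_k)$ one has $\E\|\sum_kD_k\|^2\lesssim\E\|\sum_k\eps_kD_k\|^2$.
\item[(U3)] If $(D_k)$ and $(D_k')$ are $Y$-valued martingale difference sequences, and $D_k$ and $D_k'$ have the same conditional law given the past for every $k$, then $\E\|\sum_kD_k\|^2\lesssim\E\|\sum_kD_k'\|^2$.
\end{enumerate}
Multiplication by $a\in H^\infty$ preserves $H^2(Y)$, and $H^2(Y)\subseteq H^p(Y)$. Hence
\begin{equation}\label{eq:module}
P(ax)=P(aPx)\quad\text{and}\quad\|ax\|_Q\leq\|aPx\|_p,\qquad x\in L^2(Y).
\end{equation}

For a finite sequence $x=(x_k)$ in $L^2(Y)$ we define a function on $\T$ by
\[
S(x)(z)=\Big(\E\Big\|\sum_k\eps_kx_k(z)\Big\|_Y^2\Big)^{1/2}.
\]
It does not decrease when terms are added to $x$. Projections and multipliers act on sequences term by term. By (U1) and the contraction principle, for scalar functions $m_k$ one has
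\begin{equation}\label{eq:S}
\|S(Px)\|_2\leq\kappa\|S(x)\|_2\quad\text{and}\quad S\big((m_kx_k)_k\big)\leq2\max_k|m_k|\,S(x).
\end{equation}

Let $\Out$ be the set of outer functions $a=\exp(-u-i\tilde u)$, where $0\leq u\in L^1(\T)$ and $\tilde u$ is the conjugate function. An element of $\Out$ is determined by its modulus $e^{-u}$. We call
\[
\ell(a)=\int_\T u=-\log a(0)
\]
the \emph{cost} of $a$. The set $\Out$ is closed under products, and $\ell(ab)=\ell(a)+\ell(b)$. If $a,b\in\Out$ and $|b|\leq|a|$, then $b/a\in\Out$. Since $|a|\leq1$, we have
\begin{equation}\label{eq:cost}
\|1-a\|_2^2\leq2\big(1-a(0)\big)\leq2\ell(a),\qquad a\in\Out.
\end{equation}

\begin{lemma}\label{l:absorb}
Put $\theta=4^{-1/p}$. Let $\Gamma,\mu\geq0$ be measurable functions on $(0,\infty)$ with $\Gamma(\theta\eta)\leq2\Gamma(\eta)+\mu(\eta)$ for all $\eta>0$. If $\int_0^\infty\Gamma(\eta)\eta^{p-1}d\eta<\infty$, then
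\[
\int_0^\infty\Gamma(\eta)\eta^{p-1}d\eta\leq\frac12\int_0^\infty\mu(\eta)\eta^{p-1}d\eta.
\]
\end{lemma}
\begin{proof}
Integrate the assumption against $\eta^{p-1}d\eta$. The left-hand side becomes $4\int_0^\infty\Gamma(\eta)\eta^{p-1}d\eta$.
\end{proof}

We say that two sequences $(d_k)$ and $(e_k)$ adapted to a filtration $(\G_k)$ form a \emph{conditionally i.i.d.\ pair} if, given $\G_{k-1}$, the variables $d_k$ and $e_k$ are independent and have the same law. The pair is \emph{symmetric} if this conditional law is symmetric for every $k$.

\begin{lemma}\label{l:pair}
An $(\F_k)$-adapted sequence $(d_k)$ and its decoupled tangent sequence $(e_k)$ form a conditionally i.i.d.\ pair for $\G_k=\F_k\vee\sigma(e_1,\ldots,e_k)$. The common conditional law is $\mu_k=\mathcal L(d_k\,|\,\F_{k-1})$.
\end{lemma}
\begin{proof}
Given $\F_\infty$, the vector $(e_1,\ldots,e_k)$ has law $\mu_1\otimes\cdots\otimes\mu_k$, which is $\F_{k-1}$-measurable. Thus, given $\F_{k-1}$, the vector $(e_1,\ldots,e_k,d_k)$ has law $\mu_1\otimes\cdots\otimes\mu_k\otimes\mu_k$. Now condition on $e_1,\ldots,e_{k-1}$.
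\end{proof}

\section{Truncation lemmas}\label{s:trunc}

For a finite sequence $x$ in $L^2(Y)$ and $\eta>0$ define
\begin{align*}
K(x,\eta)&=\inf_{a\in\Out}\Big\{\ell(a)+\eta^{-2}\big\|S\big(P(ax)\big)\big\|_2^2\Big\},\\
I(x)&=\int_0^\infty K(x,\eta)\,\eta^{p-1}d\eta.
\end{align*}
A single function is regarded as a sequence of length one, in which case $S(x)=\|x\|_Y$. The function $K(x,\cdot)$ is nonincreasing. The constant function $a=\min\{1,\eta\}$ shows that
\begin{equation}\label{eq:apriori}
K(x,\eta)\leq\log^+(1/\eta)+\min\{1,\eta^{-2}\}\,\|S(Px)\|_2^2,
\end{equation}
so $I(x)$ is finite. The first two lemmas compare $I$ with the quotient quasi-norm.

\begin{lemma}\label{l:synth}
For every $x\in L^2(Y)$ one has $\|x\|_Q^p\lesssim I(x)$.
\end{lemma}
\begin{proof}
Fix $\eta_0>0$ and put $\eta_j=2^{-j}\eta_0$. We choose $b_j\in\Out$ and write
\[
n_j=\ell(b_j)+\eta_j^{-2}\|P(b_jx)\|_2^2.
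\]
Take $b_0=1$, and for $j\geq1$ take $b_j$ such that $n_j\leq K(x,\eta_j)+\eta_0^{-2}$. Let $L_j=n_0+\cdots+n_j$. Summing a geometric series and using the monotonicity of $K$, we get
\begin{equation}\label{eq:sumn}
\sum_{j\geq0}\eta_j^pL_{j+1}\lesssim\sum_{j\geq0}\eta_j^pn_j\lesssim I(x)+\eta_0^{p-2}\big(1+\|Px\|_2^2\big).
\end{equation}
The products $a_j=b_0\cdots b_j$ satisfy $\ell(a_j)\leq L_j$. By \eqref{eq:module} they also satisfy $\|P(a_jx)\|_2\leq\kappa\eta_jn_j^{1/2}$.

Define $q$ by $1/p=1/q+1/2$ and fix an integer $M\geq2/q$. Put $U_j=1-(1-a_j)^M$. Then $U_0=1$ and $U_j-U_{j+1}=w_ja_j$, where
\[
w_j=(1-b_{j+1})\sum_{i=0}^{M-1}(1-a_{j+1})^i(1-a_j)^{M-1-i}\in H^\infty.
\]
Let $t_j=\max\{|1-b_{j+1}|,|1-a_j|,|1-a_{j+1}|\}$. Then $|w_j|\leq Mt_j^M$ and $t_j\leq2$. Moreover $\|t_j\|_2^2\leq6L_{j+1}$ by \eqref{eq:cost}. As $Mq\geq2$, it follows that $\|w_j\|_q^q\lesssim L_{j+1}$. By \eqref{eq:module} and H\"older's inequality,
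\[
\|(U_j-U_{j+1})x\|_Q^p\leq\|w_j\|_q^p\|P(a_jx)\|_2^p\lesssim\eta_j^pL_{j+1}^{p/q}n_j^{p/2}\leq\eta_j^pL_{j+1}.
\]
Finally, $U_j=a_j\sum_{i<M}(1-a_j)^i$, and therefore
\[
\|U_jx\|_Q^p\lesssim\eta_j^pn_j^{p/2}\leq\eta_j^p(1+n_j)\to0\qquad(j\to\infty).
\]
Thus $\|x\|_Q^p\lesssim\sum_j\eta_j^pL_{j+1}$. Apply \eqref{eq:sumn} and let $\eta_0\to\infty$.
\end{proof}

\begin{lemma}\label{l:offline}
For every finite sequence $x$ in $L^2(Y)$ one has
\[
I(x)\lesssim\E\Big\|\sum_k\eps_kx_k\Big\|_Q^p.
\]
\end{lemma}
\begin{proof}
For each choice of signs let $G=\sum_k\eps_kx_k+h$, where $h$ is an analytic polynomial that may depend on the signs. It suffices to prove $I(x)\lesssim\E\|G\|_p^p$. Put
\[
m(\eta)=\E\int_\T\log\big(1+\eta^{-2}\|G\|_Y^2\big).
\]
By Fubini's theorem and scaling, $\int_0^\infty m(\eta)\eta^{p-1}d\eta=c_p\E\|G\|_p^p$ with $c_p<\infty$. In view of Lemma \ref{l:absorb} it is enough to show that
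\begin{equation}\label{eq:step1}
K(x,\theta\eta)\leq2K(x,\eta)+Cm(\eta),
\end{equation}
with $C$ depending only on $p$ and $Y$.

Fix $\eta>0$ and $a\in\Out$. Write $m=m(\eta)$, $y=P(ax)$ and $n=\ell(a)+\eta^{-2}\|S(y)\|_2^2$. Let $\sigma,\rho\in\Out$ have moduli
\[
|\sigma|=\big(1+\eta^{-2}S(y)^2\big)^{-1/2},\qquad|\rho|=\big(1+\eta^{-2}\|G\|_Y^2\big)^{-1/2}.
\]
Here $\sigma$ is deterministic, whereas $\rho$ depends on the signs. We have $\ell(\sigma a)\leq n$ and $\E\ell(\rho)=m/2$.

Consider $Z=\sigma\sum_k\eps_ky_k=\sigma P(aG)$. Since $|\sigma|S(y)\leq\eta$, the Kahane--Khintchine inequality gives
\[
\E\|Z\|_4^4\lesssim\int_\T|\sigma|^4S(y)^4\leq\eta^2\|S(y)\|_2^2\leq\eta^4n.
\]
From $t/(1+t)\leq\log(1+t)$ and \eqref{eq:cost} we obtain
\[
\E\|\rho G\|_2^2\leq\eta^2m,\qquad\E\|1-\rho\|_4^4\leq4\,\E\|1-\rho\|_2^2\leq4m.
\]
By \eqref{eq:module},
\[
\sum_k\eps_kP(\sigma ax_k)=PZ=P(\sigma a\rho G)+P\big((1-\rho)Z\big).
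\]
Applying the Cauchy--Schwarz inequality to the last term, we find
\[
\big\|S\big(P(\sigma ax)\big)\big\|_2^2=\E\|PZ\|_2^2\lesssim\eta^2\big(m+\sqrt{mn}\big).
\]
Testing $K(x,\theta\eta)$ with $\sigma a$ now gives
\[
K(x,\theta\eta)\leq n+C'\big(m+\sqrt{mn}\big)\leq2n+Cm.
\]
The infimum over $a$ yields \eqref{eq:step1}.
\end{proof}

The outer function in the definition of $K$ may depend on the whole sequence. We now forbid this. For the rest of the section, fix a finite symmetric set $F\subseteq L^2(Y)$ and a random sequence $e=(e_k)_{k=1}^N$ with values in $F$.

\begin{defn}
A \emph{causal truncation} is a family of maps $a_k:F^k\to\Out$, $0\leq k\leq N$, with $a_0=1$, such that each $a_k$ is even in every variable and
\[
|a_k(x_1,\ldots,x_k)|\leq|a_{k-1}(x_1,\ldots,x_{k-1})|.
\]
Writing $A_k=a_k(e_1,\ldots,e_k)$, we define
\[
K^c(\eta)=\inf\E\Big[\ell(A_N)+\eta^{-2}\big\|S\big((P(A_ke_k))_k\big)\big\|_2^2\Big],
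\]
where the infimum is over all causal truncations.
\end{defn}

\begin{lemma}\label{l:causal}
One has $\int_0^\infty K^c(\eta)\,\eta^{p-1}d\eta\lesssim\E I(e)$.
\end{lemma}
\begin{proof}
The integral is finite, because the constant truncation used for \eqref{eq:apriori} is causal. By Lemma \ref{l:absorb} it suffices to show that
\begin{equation}\label{eq:step2}
K^c(\theta\eta)\leq K^c(\eta)+64\kappa^2\theta^{-2}\,\E K(e,\eta).
\end{equation}
Fix $\eta>0$ and a causal truncation $(a_k)$. For $x\in F^N$ abbreviate $a_k=a_k(x_1,\ldots,x_k)$ and put
\[
y_k=P(a_kx_k),\qquad S_k=S\big((y_i)_{i\leq k}\big).
\]
Let $\sigma_0=1$, and let $\sigma_k\in\Out$ have modulus $\min\{1,\eta^2S_k^{-2}\}$. The function $S_k$ depends only on $x_1,\ldots,x_k$, is even in each of them, and increases with $k$. Hence $(\sigma_ka_k)$ is again a causal truncation. Its cost satisfies
\begin{equation}\label{eq:newcost}
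\ell(\sigma_Na_N)\leq\ell(a_N)+\eta^{-2}\|S_N\|_2^2.
\end{equation}

We claim that
\begin{equation}\label{eq:bounded}
S\big((\sigma_ky_k)_k\big)\leq4\eta\quad\text{a.e. on }\T.
\end{equation}
Indeed, $|\sigma_k|=\int_\eta^\infty\one_{\{S_k\leq s\}}\,2\eta^2s^{-3}ds$. At a given point of $\T$, the indices $k$ with $S_k\leq s$ form an initial segment. Thus $S((\one_{\{S_k\leq s\}}y_k)_k)\leq s$. Integration gives $S((|\sigma_k|y_k)_k)\leq2\eta$, and \eqref{eq:S} takes care of the arguments of the $\sigma_k$.

Now let $b\in\Out$ be arbitrary. It may depend on all of $x$. By \eqref{eq:module},
\[
P(\sigma_ka_kx_k)=P\big(\sigma_ka_kP(bx_k)\big)+P\big((1-b)\sigma_ky_k\big).
\]
It follows from \eqref{eq:S}, \eqref{eq:bounded} and \eqref{eq:cost} that
\[
\big\|S\big((P(\sigma_ka_kx_k))_k\big)\big\|_2\leq2\kappa\big\|S\big(P(bx)\big)\big\|_2+4\kappa\eta\sqrt{2\ell(b)}.
\]
The left-hand side does not involve $b$, so it is at most $8\kappa\eta K(x,\eta)^{1/2}$. Combine this with \eqref{eq:newcost}, substitute $x=e$ and take expectations. The infimum over $(a_k)$ gives \eqref{eq:step2}.
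\end{proof}

\begin{lemma}\label{l:mart}
Let $(d_k)_{k=1}^N$ and $(e_k)_{k=1}^N$ be a symmetric conditionally i.i.d.\ pair with values in $F$, and put $f=\sum_kd_k$. Then
\[
\E K(f,\eta)\lesssim K^c(\eta),\qquad\eta>0.
\]
\end{lemma}
\begin{proof}
Fix a causal truncation. All random variables below are functions of $(d_k,e_k)_{k\leq N}$, so they take finitely many values. For $x\in F$ set
\[
\phi_k(x)=a_k(e_1,\ldots,e_{k-1},x)/A_{k-1}\in\Out.
\]
The map $\phi_k$ is even and $\G_{k-1}$-measurable, and $A_k=\prod_{i\leq k}\phi_i(e_i)$. Define
\[
B_k=\prod_{i\leq k}\phi_i(d_i),\qquad C_k=A_kB_k.
\]
The cost is additive, and $d_i$ and $e_i$ have the same conditional law. Therefore
\begin{equation}\label{eq:doublecost}
\E\ell(C_N)=2\,\E\ell(A_N).
\end{equation}
Next put
\[
y_k=P\big(A_{k-1}\phi_k(e_k)e_k\big)=P(A_ke_k),\qquad w_k=P\big(A_{k-1}\phi_k(d_k)d_k\big).
\]
These are the images of $e_k$ and $d_k$ under the same odd $\G_{k-1}$-measurable map. Hence they are martingale difference sequences with the same conditional laws.

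By \eqref{eq:module},
\[
P(C_Nf)=P\Big(\sum_km_kw_k\Big),\qquad m_k=\frac{C_N}{C_k}\,\phi_k(e_k)B_{k-1}\in\Out.
\]
The multipliers $m_k$ are not adapted. On $\T$ we factor them as
\[
m_k=\frac{C_N}{|C_N|}\,r_k\lambda_k,\qquad r_k=\frac{|C_N|}{|C_k|},\qquad\lambda_k=\frac{|C_k|}{C_k}\,\phi_k(e_k)B_{k-1}.
\]
The first factor is unimodular and does not depend on $k$. Also $0\leq r_1\leq\cdots\leq r_N=1$. Summation by parts gives, pointwise on $\T$,
\[
\Big\|\sum_km_kw_k\Big\|_Y\leq2\max_{n\leq N}\Big\|\sum_{k\leq n}\lambda_kw_k\Big\|_Y.
\]
The factor $\lambda_k$ is $\G_k$-measurable and $|\lambda_k|\leq1$. Given $\G_{k-1}$ and $e_k$, it is an even function of $d_k$, whereas $w_k$ is an odd one. Thus $(\lambda_k(z)w_k(z))_k$ is a martingale difference sequence for almost every $z\in\T$.

We apply in turn Doob's inequality, (U2), the contraction principle, and (U3) for each fixed choice of signs:
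\begin{align*}
\E\Big\|\sum_km_k(z)w_k(z)\Big\|_Y^2&\lesssim\E\Big\|\sum_k\eps_k\lambda_k(z)w_k(z)\Big\|_Y^2\\
&\lesssim\E\Big\|\sum_k\eps_kw_k(z)\Big\|_Y^2\lesssim\E\Big\|\sum_k\eps_ky_k(z)\Big\|_Y^2.
\end{align*}
Integrating over $\T$ we obtain $\E\|P(C_Nf)\|_2^2\lesssim\E\|S(y)\|_2^2$. Now test $K(f,\eta)$ with $C_N$, use \eqref{eq:doublecost}, and take the infimum over the causal truncations.
\end{proof}

\section{The decoupling inequality in $L^p/H^p$}\label{s:main}

\begin{thm}\label{t:main}
Let $Y$ be a complex \textsc{umd} space and let $p\in(0,\infty)$. Then $L^p(\T;Y)/H^p(\T;Y)$ satisfies the decoupling inequality.
\end{thm}

We deduce this from an estimate in which neither sequence has to be decoupled.

\begin{prop}\label{p:pair}
Let $Y$ be a complex \textsc{umd} space and let $0<p\leq1$. Every symmetric conditionally i.i.d.\ pair $(d_k)_{k=1}^N$, $(e_k)_{k=1}^N$ in $L^p(\Omega;Q^p(Y))$ satisfies
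\begin{equation}\label{eq:pair}
\E\Big\|\sum_kd_k\Big\|_Q^p\lesssim\E\Big\|\sum_k\eps_ke_k\Big\|_Q^p.
\end{equation}
\end{prop}
\begin{proof}
First consider a pair with values in a finite symmetric subset of $L^2(Y)$. Lemmas \ref{l:synth}, \ref{l:mart}, \ref{l:causal} and \ref{l:offline}, in this order, give
\[
\E\|f\|_Q^p\lesssim\E I(f)\lesssim\int_0^\infty K^c(\eta)\eta^{p-1}d\eta\lesssim\E I(e)\lesssim\E\Big\|\sum_k\eps_ke_k\Big\|_Q^p.
\]

In the general case the variables take values in a separable subspace $X_0$ of $Q^p(Y)$. Write $[t]$ for the class of $t\in L^2(Y)$. Choose $t_0=0,t_1,t_2,\ldots$ in $L^2(Y)$ whose classes approximate every point of $X_0$. Split $X_0\setminus\{0\}$ into two disjoint Borel sets $X_+$ and $-X_+$.

For $x\in X_+$ let $\psi_n(x)$ be the first of $t_0,\ldots,t_n$ whose class is nearest to $x$. Extend $\psi_n$ to an odd map on $X_0$. Then $\|[\psi_n(x)]-x\|_Q$ is at most $\|x\|_Q$ and tends to $0$. The sequences $(\psi_n(d_k))_k$ and $(\psi_n(e_k))_k$ form a pair of the kind treated above. Dominated convergence finishes the proof.
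\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $p>1$, the quotient is a \textsc{umd} space and \cite[Corollary 4.4]{CV11} applies. Let $p\leq1$. According to \cite[Lemma 3.5]{CV11}, it suffices to prove \eqref{eq:dec} when each $d_k$ is symmetric conditionally on $\F_{k-1}$. In that case $(d_k)$ and $(e_k)$ form a symmetric conditionally i.i.d.\ pair by Lemma \ref{l:pair}, so \eqref{eq:pair} holds. Given $\F_\infty$, the $e_k$ are independent and symmetric. Hence $\sum_k\eps_ke_k$ has the same law as $\sum_ke_k$.
\end{proof}

\begin{corol}\label{c:disc}
The spaces $L^1/H^1$, $A(\D)^*$ and $(H^\infty)^*$ satisfy the decoupling inequality. So does $Q^1(L^1(S))$ for every measure space $S$.
\end{corol}
\begin{proof}
Multiplication by $z$ identifies $L^1/H^1$ with $L^1/H_0^1$. By the theorem of F.\ and M.\ Riesz, $A(\D)^*$ is the $\ell^1$-sum of $L^1/H^1_0$ and the space of singular measures. The latter satisfies the inequality by \cite[Example 4.8]{CV11}.

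The space $(H^\infty)^*$ is the bidual of $L^1/H^1_0$. It is therefore finitely representable in $L^1/H^1_0$, and \cite[Lemma 4.5]{CV11} applies. Finally, Fubini's theorem and approximation by simple functions identify $Q^1(L^1(S))$ with $L^1(S;L^1/H^1)$. Now use \cite[Corollary 4.6]{CV11}.
\end{proof}

Proposition \ref{p:pair} also gives Garling's randomized \textsc{umd} inequality \cite{Gar90}, without any symmetry assumption.

\begin{corol}
Let $Y$ be a complex \textsc{umd} space. Every martingale difference sequence $(d_k)_{k=1}^N$ in $L^1(\Omega;Q^1(Y))$ satisfies
\[
\E\Big\|\sum_kd_k\Big\|_Q\lesssim\E\Big\|\sum_k\eps_kd_k\Big\|_Q.
\]
\end{corol}
\begin{proof}
Let $(e_k)$ be the decoupled tangent sequence. Let $(\eps_k')$ and $(\eps_k'')$ be further independent Rademacher sequences. Theorem \ref{t:main} and symmetrization conditionally on $\F_\infty$ give $\E\|\sum_kd_k\|_Q\lesssim\E\|\sum_k\eps_k'e_k\|_Q$. By Lemma \ref{l:pair}, $(\eps_k'e_k)$ and $(\eps_k''d_k)$ form a symmetric conditionally i.i.d.\ pair once the signs are added to the filtration. Apply \eqref{eq:pair} to this pair.
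\end{proof}

\section{Triangular matrices and the polydisc}\label{s:neg}

Let $\Sch^p$ be the Schatten class on $\ell^2$ and let $\Tri^p$ be its subspace of strictly lower triangular matrices. We write $\Sch^p_n$ and $\Tri^p_n$ for the $n\times n$ versions and $E_{ij}$ for the matrix units. Compression to the upper left corner shows that $\Sch_n^p/\Tri_n^p$ embeds isometrically in $\Sch^p/\Tri^p$.

\begin{thm}\label{t:neg}\
\begin{enumerate}
\item[(1)] Let $p\in(0,\infty)$. The space $\Sch^p/\Tri^p$ satisfies the decoupling inequality if and only if $p>1$.
\item[(2)] The space $L^1(\T;\Sch^1)/H^1(\T;\Sch^1)$ does not satisfy it.
\item[(3)] For $n\geq2$, the space $A(\D^n)^*$ does not satisfy it.
\end{enumerate}
In $\Sch^1/\Tri^1$ and in the spaces of {\rm(2)} and {\rm(3)}, the inequality for first moments fails already for Paley--Walsh martingales.
\end{thm}

We need some notation for trees. Given $B,m\geq1$, let $\W$ be the set of nonempty words of length at most $m$ over $\{1,\ldots,B\}$. A \emph{branch} is a word $v=v_1\cdots v_m$ of length $m$. We write $|u|$ for the length of $u$ and $u|k$ for its prefix of length $k$. The words that leave a branch $v$ to the left form the set
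\[
L(v)=\big\{(v|k-1)\,b:\ 1\leq k\leq m,\ 1\leq b<v_k\big\}.
\]
It has at most $mB$ elements.

For $\nu\geq1$ let $\gamma=\nu^{-1/2}(\eps_1+\cdots+\eps_\nu)$. Symbols such as $\gamma_k,\gamma_u,\gamma_u'$ denote independent copies of $\gamma$.

\begin{lemma}\label{l:tree}
Let $B=2^\nu$ and let $(x_u)_{u\in\W}$ be vectors in a Banach space $X$. Let $\alpha_1,\ldots,\alpha_m\geq0$ satisfy $\Lambda:=\sum_k\alpha_k\geq\sqrt{mB}$. Suppose that for every branch $v$ and all real coefficients,
\begin{align}
\Big\|\sum_{u\in L(v)}s_ux_u\Big\|&\leq\Big(\sum_{u\in L(v)}s_u^2\Big)^{1/2},\label{T1}\\
\Big\|\sum_{k=1}^ms_kx_{v|k}\Big\|&\geq\sum_{k=1}^m\alpha_k|s_k|,\label{T2}\\
\E\Big\|\sum_{k=1}^m\gamma_kx_{v|k}\Big\|&\leq C_0\Lambda.\label{T3}
\end{align}
Then $D_1(X)\geq(\frac12\sqrt\nu-1)/(1+C_0)$, and this bound is witnessed by a Paley--Walsh martingale.
\end{lemma}
\begin{proof}
Define a random branch $V$ recursively. Let $V_k$ be the least $b<B$ with $\gamma_{(V|k-1)b}=\sqrt\nu$, and let $V_k=B$ if there is no such $b$. Put $\chi_u=1$ if $u\in L(V)$ or $u$ is a prefix of $V$, and put $\chi_u=0$ otherwise.

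Order $\W$ first by length and then lexicographically. For $u=u'b$, we have $\chi_u=1$ exactly when $u'$ is a prefix of $V$ and $\gamma_{u'b'}\neq\sqrt\nu$ for all $b'<b$. This event is determined by the variables that precede $\gamma_u$. Splitting each $\gamma_u$ into its $\nu$ signs, we see that
\[
f=\sum_u\gamma_u\chi_ux_u
\]
is the final value of a Paley--Walsh martingale. The corresponding decoupled sum is $g=\sum_u\gamma_u'\chi_ux_u$.

Conditioning on $V$ and using \eqref{T1} and \eqref{T3}, we obtain
\[
\E\|g\|\leq\sqrt{mB}+C_0\Lambda\leq(1+C_0)\Lambda.
\]
On the other hand, $\P(\gamma_{V|k}=\sqrt\nu)=1-(1-B^{-1})^B\geq\frac12$ for every $k$. Moreover,
\[
\E\sum_{u\in L(V)}\gamma_u^2\leq\E\sum_u\chi_u\gamma_u^2=\E\sum_u\chi_u\leq mB.
\]
Hence \eqref{T1} and \eqref{T2} give $\E\|f\|\geq\frac12\sqrt\nu\,\Lambda-\sqrt{mB}\geq(\frac12\sqrt\nu-1)\Lambda$.
\end{proof}

Both applications of the lemma use the same arrangement of $\W$ on a line. Traverse the tree depth first, visiting siblings in increasing order. Number all entries into and exits from vertices consecutively by $1,\ldots,2|\W|$. Let $o(u)$ be the number of the entry into $u$ and let $c(u)$ be that of the exit from $u$. For every branch $v$ we then have
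\begin{gather}
o(v|1)<\cdots<o(v|m)<c(v|m)<\cdots<c(v|1),\label{O1}\\
c(u)<o(v|l)\quad\text{whenever }u\in L(v)\text{ and }l\geq|u|.\label{O2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{t:neg}]
(1): If $p>1$, then $\Sch^p$ and its quotients are \textsc{umd} spaces, and the inequality holds.

\emph{The case $p=1$.} Fix $\nu$ and $B=2^\nu$. Let $n=2|\W|$, and let $x_u\in\Sch_n^1/\Tri_n^1$ be the class of
\[
m^{-1/2}\sum_{1\leq l<|u|}E_{o(u|l),\,c(u)}.
\]
Let $v$ be a branch and $u\in L(v)$. Then $u|l=v|l$ for $l<|u|$. By \eqref{O2}, $x_u$ is therefore also the class of $m^{-1/2}\sum_{l=1}^mE_{o(v|l),\,c(u)}$. Consequently $\sum_{u\in L(v)}s_ux_u$ has a representative of rank at most one and of norm $(\sum_us_u^2)^{1/2}$. This proves \eqref{T1}.

By \eqref{O1}, compression to the rows $o(v|l)$ and the columns $c(v|k)$, where $1\leq l,k\leq m$, annihilates $\Tri_n^1$. Thus
\[
\Big\|\sum_ks_kx_{v|k}\Big\|=m^{-1/2}\big\|\Delta\operatorname{diag}(s)\big\|_{\Sch^1},\qquad\Delta=(\one_{\{l<k\}})_{l,k=1}^m.
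\]
Write $\Delta=U|\Delta|$ with $U$ unitary. Then
\[
\big\|\Delta\operatorname{diag}(s)\big\|_{\Sch^1}\geq\tr\big(U^*\Delta\operatorname{diag}(s)\operatorname{diag}(\operatorname{sgn}s)\big)=\sum_k|\Delta|_{kk}|s_k|.
\]
So \eqref{T2} holds with $\alpha_k=m^{-1/2}|\Delta|_{kk}$, and $\Lambda=m^{-1/2}\|\Delta\|_{\Sch^1}$. The map $A\mapsto\tr A^{1/2}$ is concave on positive matrices, so
\[
\E\tr\big(\Delta\operatorname{diag}(\gamma_k^2)\Delta^*\big)^{1/2}\leq\tr(\Delta\Delta^*)^{1/2}.
\]
This is \eqref{T3} with $C_0=1$.

The nonzero singular values of $\Delta$ are $\big(2\sin\frac{(2j-1)\pi}{4m-2}\big)^{-1}$ for $1\leq j<m$. Hence $\Lambda\geq c\sqrt m\log m$ with an absolute constant $c>0$. For large $m$ we have $\Lambda\geq\sqrt{mB}$, and Lemma \ref{l:tree} applies. Since $\nu$ is arbitrary, $D_1(\Sch^1/\Tri^1)=\infty$.

\emph{The case $p<1$.} Let $R$ and $R'$ be independent $\nu\times n$ matrices of independent signs, with columns $r_j$ and $r_j'$. The sequence $d_j=\sum_{l<j}\langle r_l,r_j\rangle E_{lj}$ is adapted to the filtration of $(r_j)$. Its decoupled tangent sequence is $e_j=\sum_{l<j}\langle r_l,r_j'\rangle E_{lj}$. Modulo $\Tri_n^p$,
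\[
\sum_jd_j=R^*R-\nu\operatorname{Id},\qquad\sum_je_j=R^*R'-\operatorname{diag}\big(\langle r_j,r_j'\rangle\big).
\]
The matrices $R^*R$ and $R^*R'$ have rank at most $\nu$ and trace norm at most $n\nu$. By H\"older's inequality, the $p$th powers of their $\Sch^p$-quasi-norms are at most $\nu n^p$.

Every representative of $\nu\operatorname{Id}$ has all its eigenvalues equal to $\nu$. By Weyl's inequality, the $p$th power of its quasi-norm is at least $n\nu^p$. In the quotient we therefore have
\[
\E\Big\|\sum_jd_j\Big\|^p\geq n\nu^p-\nu n^p,\qquad\E\Big\|\sum_je_j\Big\|^p\leq n\nu^{p/2}+\nu n^p.
\]
Letting $n\to\infty$ gives $D_p(\Sch^p/\Tri^p)\geq\sqrt\nu$ for every $\nu$.

(2): Put $U_z=\operatorname{diag}(z,\ldots,z^n)$. The map $x\mapsto\bar zU_zxU_z^*$ is an isometry from $\Sch_n^1$ into $L^1(\T;\Sch^1)$. It sends $\Tri_n^1$ into $H^1(\T;\Sch^1)$. Compression to the upper left corner, followed by $G\mapsto\int_\T zU_z^*G(z)U_z$, is a contractive left inverse. This inverse sends $H^1(\T;\Sch^1)$ into $\Tri_n^1$. Hence every $\Sch_n^1/\Tri_n^1$ embeds isometrically in the quotient, and (2) follows from the case $p=1$ of (1).

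(3): The space $A(\D^2)^*$ embeds isometrically in $A(\D^n)^*$, so we may take $n=2$. We use the following consequence of the interpolation theorems of Carleson and P.~Beurling \cite[Sections VII.1 and VII.2]{Garnett}. There is an absolute constant $M$ such that, whenever $z_1,\ldots,z_m\in\D$ satisfy $1-|z_k|=2^{-k}$, there are $\varphi_k\in H^\infty$ with
\[
\varphi_k(z_l)=\delta_{kl}\quad\text{and}\quad\sum_k|\varphi_k|\leq M.
\]

Fix $\nu$, $B=2^\nu$ and an integer $m\geq4M^2B$. Put $\rho_k=1-2^{-k-1}$ and $\tau_k=\rho_{k-1}/\rho_k$. Let $n(1)<\cdots<n(2|\W|)$ be positive integers, to be specified below. For a word $u$, possibly empty, define
\[
\zeta_u(z)=\rho_{|u|}\prod_{l=1}^{|u|}\frac{\tau_l+z^{n(o(u|l))}}{1+\tau_lz^{n(o(u|l))}}.
\]
Then $|\zeta_u|=\rho_{|u|}$ on $\T$. Let $u^-$ denote $u$ without its last letter. Since $\rho_k\tau_k=\rho_{k-1}$, the difference $\zeta_u-\zeta_{u^-}$ vanishes at the origin to order at least $n(o(u))$. For $u\in\W$ define $x_u\in A(\D^2)^*$ by
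\[
x_u(G)=\int_\T\bar z^{\,n(c(u))}\,G\big(z,\zeta_{u^-}(z)\big).
\]
Clearly $\|x_u\|\leq1$.

Let $v$ be a branch and $u\in L(v)$. By \eqref{O2}, $\zeta_v-\zeta_{u^-}$ vanishes at the origin to an order greater than $n(c(u))$. Hence $x_u(G)$ is the Taylor coefficient of index $n(c(u))$ of the function $G(z,\zeta_v(z))$. This function is the same for all $u\in L(v)$, and the indices are distinct. Bessel's inequality gives \eqref{T1}.

We turn to \eqref{T2}. For $z\in\T$, the points $z_k=\zeta_{v|k-1}(z)$ satisfy $1-|z_k|=2^{-k}$. We claim that there are an integer $d(v)$ and functions
\[
\Phi_k(z,t)=\sum_{|i|\leq d(v)}z^i\Phi_{k,i}(t),\qquad\Phi_{k,i}\in A(\D),
\]
such that for all $z\in\T$ and $|t|\leq1$,
\begin{equation}\label{eq:Phi}
\sum_k|\Phi_k(z,t)|\leq M,\qquad\big|\Phi_k\big(z,\zeta_{v|l-1}(z)\big)-\delta_{kl}\big|\leq\frac1{2m}.
\end{equation}
To see this, take the functions $\varphi_k$ associated with one point of $\T$ and dilate them slightly, so that they belong to $A(\D)$. They satisfy \eqref{eq:Phi}, with $1/(4m)$ in place of $1/(2m)$, for all $z$ near that point. Glue finitely many such systems by a continuous partition of unity on $\T$. Then take a Fej\'er mean of high order in $z$. This proves the claim.

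The integer $d(v)$ depends only on $n(o(v|1)),\ldots,n(o(v|m-1))$. In view of \eqref{O1}, we can choose $n(1),n(2),\ldots$ successively so that $n(c(v))\geq d(v)$ for every branch $v$. Then $n(c(v|k))\geq d(v)$ for all $k$. Given real $s_k$, choose signs $\omega_k$ with $\omega_ks_k=|s_k|$. The function
\[
G(z,t)=\sum_k\omega_kz^{n(c(v|k))}\Phi_k(z,t)
\]
belongs to $A(\D^2)$ and has norm at most $M$. By \eqref{eq:Phi}, $|x_{v|l}(G)-\omega_l|\leq\frac12$ for every $l$. Thus \eqref{T2} holds with $\alpha_k=1/(2M)$.

We have $\Lambda=m/(2M)\geq\sqrt{mB}$, and the triangle inequality gives \eqref{T3} with $C_0=2M$. Lemma \ref{l:tree} applies for every $\nu$, which completes the proof.
\end{proof}

\begin{remark}
It follows from Corollary \ref{c:disc} and Theorem \ref{t:neg} that $A(\D^n)^*$ is not finitely representable in any renorming of $A(\D)^*$ when $n\geq2$. In particular this recovers the theorem of Mityagin and Pe\l czy\'nski \cite{MP} that the disc algebra and the polydisc algebras are not isomorphic. Our argument does not determine the cotype of $A(\D^n)^*$, and it does not treat the ball algebra.
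\end{remark}

\section{Applications to stochastic integration}\label{s:bdg}

In this section Banach spaces are regarded as real spaces. Let $H$ be a separable Hilbert space and let $W_H$ be an $H$-cylindrical Brownian motion. For stochastic integrability and for the space $\gamma(0,T;H,X)$ of $\gamma$-radonifying operators from $L^2(0,T;H)$ to $X$, we use the definitions in \cite[Section 5]{CV11}.

\begin{thm}\label{t:bdg}\
\begin{enumerate}
\item[(1)] Let $X$ be $A(\D)^*$, $(H^\infty)^*$, or $Q^1(Y)$ with $Y$ a complex \textsc{umd} space. Let $\Psi:[0,T]\times\Omega\to\mathcal L(H,X)$ be $H$-strongly measurable, adapted, and scalarly in $L^0(\Omega;L^2(0,T;H))$. If $\Psi\in\gamma(0,T;H,X)$ almost surely, then $\Psi$ is stochastically integrable. Moreover, for every $r\in(0,\infty)$,
\begin{equation}\label{eq:bdg}
\E\sup_{0\leq t\leq T}\Big\|\int_0^t\Psi\,dW_H\Big\|^r\leq C_{r,X}\,\E\|\Psi\|_{\gamma(0,T;H,X)}^r.
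\end{equation}
\item[(2)] If $X=\Sch^1/\Tri^1$, or $X=A(\D^n)^*$ with $n\geq2$, then \eqref{eq:bdg} fails for every $r\in(0,\infty)$. It fails even for $H=\R$ and adapted step processes.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 5.4(2)]{CV11}, the conclusions of (1) hold in every Banach space that satisfies the decoupling inequality. Thus (1) follows from Theorem \ref{t:main} and Corollary \ref{c:disc}.

Cox and Geiss \cite[Theorem 2]{CG} proved that in a separable Banach space, the estimate \eqref{eq:bdg} for step processes and one exponent $r$ implies the decoupling inequality for Paley--Walsh martingales and every exponent. Apply this to the closed span of the examples from Theorem \ref{t:neg} to obtain (2).
\end{proof}

In $L^1/H^1$ the hypothesis of Theorem \ref{t:bdg} can be checked one path at a time.

\begin{corol}
Let $W$ be a real Brownian motion, and let $\Psi:[0,T]\times\Omega\to L^1/H^1$ be strongly measurable and adapted. Let $\Sigma$ be a finite random variable. Suppose that for almost every $\omega$ there is a measurable function $\psi_\omega:[0,T]\times\T\to\C$ such that $\psi_\omega(t,\cdot)$ represents $\Psi(t,\omega)$ for almost all $t$ and
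\[
\int_\T\Big(\int_0^T|\psi_\omega(t,\cdot)|^2\,dt\Big)^{1/2}\leq\Sigma(\omega).
\]
Then $\Psi$ is stochastically integrable, and for every $r\in(0,\infty)$,
\[
\E\sup_{0\leq t\leq T}\Big\|\int_0^t\Psi\,dW\Big\|_{L^1/H^1}^r\leq C_r\,\E\,\Sigma^r.
\]
No adaptedness of $\omega\mapsto\psi_\omega$ is required.
\end{corol}
\begin{proof}
Minkowski's inequality shows that almost every path of $\Psi$ belongs to $L^2(0,T;L^1/H^1)$. By Fubini's theorem and the Kahane--Khintchine inequality, $\psi_\omega$ defines an element of $\gamma(0,T;\R,L^1)$ of norm at most $C\Sigma(\omega)$. Composition with the quotient map does not increase the $\gamma$-norm. Now apply Theorem \ref{t:bdg}(1).
\end{proof}

\end{document}
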